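\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}{Definition}[section]
\newtheorem{examp}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{An exact symmetry criterion for a finite flex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The infinitesimal flexes and the self-stresses of a bar and joint framework with point group $S$ form two representations $K$ and $C$ of $S$. Schulze proved that a symmetry-regular framework is flexible if $K$ contains the trivial representation. We show that a framework is flexible whenever there is no equivariant map from the unit sphere of $K$ to the unit sphere of $C$. No genericity is needed, and there may be self-stresses of the same symmetry type as the flexes. In the plane the criterion is exact: if such a map exists, then some rigid framework has the same two representations. This also holds for all non-polyhedral point groups in 3-space, if the bars on rotation axes form no cycle. A polynomial form of the criterion is exact for every point group in every dimension $d\ge2$, if the bars with non-trivial stabilizer are independent. We derive counting rules that detect symmetry-breaking finite flexes.
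\end{abstract}

\section{Introduction}

A bar and joint framework is `flexible' if its joints can be moved continuously into a non-congruent position without changing any bar length. Such a motion is a (finite) `flex', and a framework without one is `rigid'. Asimow and Roth \cite{AR} showed that linear algebra decides between the two cases wherever the rigidity matrix has locally maximal rank. Symmetric frameworks often fail this condition.

Schulze \cite{S} carried their argument over to the space of configurations with a given point group $S$. At a regular point of this space, for instance at a point that is generic subject to the symmetry, a fully symmetric infinitesimal flex guarantees a finite flex that keeps the symmetry \cite[Theorem 4.3, Corollary 4.8]{S}. This justified a test of Kangwai and Guest \cite{KG}. Guest and Fowler \cite{GF} used descent to subgroups to treat flexes of other symmetry types, when there is neither a fully symmetric self-stress nor one of the type of the flex. Schulze's theorem has since been made easier to apply \cite{SW}, and transferred to periodic, spherical and hyperbolic frameworks \cite{RSW,SW2,DLM}. The other symmetry types have also been studied at the infinitesimal level \cite{ST}. The finite flexes in these works are all found inside a space of symmetric configurations on which the edge function has constant rank.

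In this paper we dispense with constant rank, and determine what the symmetry types of the infinitesimal flexes and self-stresses can say about finite flexes. Let $K$ and $C$ be the representations of $S$ on these two spaces. We prove that the framework is flexible unless there is an equivariant polynomial map $K\to C$ with an isolated zero at the origin. In particular, it is flexible if there is no equivariant map between the unit spheres of $K$ and $C$ (Theorem \ref{suff}).

Our main result, Theorem \ref{main}, is that there is no further criterion of this kind. If such a polynomial map exists, then some rigid $S$-symmetric framework has the same $K$ and $C$. So under Schulze's regularity hypothesis, a pair $(K,C)$ forces a flex precisely when his condition or ours holds. This converse covers the pairs of all frameworks that span the plane. In higher dimensions it needs a condition on the bars with non-trivial stabilizer, which cannot be dropped. For all point groups in the plane, and all but the seven polyhedral groups in 3-space, we also show that the polynomial and the topological criterion agree.

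To apply the criterion it is often enough to count orbits of joints and bars, as in the symmetric Maxwell rule of Fowler and Guest \cite{FG} (Theorem \ref{count}). For example, let a rotation of order $n\ge4$ act freely on a symmetry-regular framework in dimension $d=2$ or $3$. The fully symmetric count yields a flex when $|E|\le d|V|-dn$. We obtain one when $|E|\le d|V|-(d-1)n$, and this is sharp.

The reduction in Section \ref{sec:detect} is the equivariant Lyapunov--Schmidt reduction of bifurcation theory \cite{GSS}, and the Borsuk--Ulam theorems that we use are classical. The converse builds on Peaucellier's inversor and on the universality theorems for linkages of Kapovich and Millson \cite{KM} and King \cite{Ki}. What we add to these is equivariance, with exact control of $K$ and $C$.

Two questions remain open. For the polyhedral groups, and for general finite groups, we prove exactness only for the polynomial form of the criterion. Also, our rigid frameworks are symmetry-regular but need not be symmetry-generic or injective, and we do not decide which pairs force a flex within those smaller classes.

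\section{Preliminaries on rigidity}

\subsection{Finite flexes}

Let $G=(V,E)$ be a finite simple graph and $X=(\R^d)^V$. A \emph{framework} is a pair $(G,p)$ with $p\in X$ and $p_u\neq p_v$ for all $uv\in E$. As in \cite{S}, non-adjacent joints may coincide. We call $p$ \emph{spanning} if its points affinely span $\R^d$. The \emph{edge function} $f:X\to\R^E$ lists the squared bar lengths.

A \emph{flex} is an analytic path in $f^{-1}(f(p))$ that starts at $p$ and is not congruent to $p$ at any later time. The framework is \emph{flexible} if it has a flex, and \emph{rigid} otherwise. It is rigid if and only if every $q$ near $p$ with $f(q)=f(p)$ is congruent to $p$ \cite{AR}.

\subsection{Infinitesimal flexes and self-stresses}\label{sec:slice}

Let $R=df(p)$, which is twice the rigidity matrix. Let $T\subseteq\ker R$ be the space of infinitesimal rigid motions. We put
\[
K=\ker R\cap T^\perp,\qquad C=(\im R)^\perp .
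\]
The non-zero elements of $K$ represent the infinitesimal flexes, and $C$ is the space of self-stresses. The framework is \emph{independent} if $C=0$.

The congruence class of $p$ is a closed submanifold of $X$ with tangent space $T$ at $p$. So $p$ is an isolated point of its intersection with $p+T^\perp$. Moreover, every configuration near $p$ is moved into $p+T^\perp$ by an isometry near the identity. Hence $(G,p)$ is rigid if and only if $p$ is isolated in the algebraic set
\[
Z=f^{-1}(f(p))\cap(p+T^\perp).
\]

\section{Symmetric frameworks and equivariant maps}

\subsection{The flex module and the stress module}

Let $S\subset O(d)$ be a finite group that acts on $G$ by automorphisms. It acts on $X$ by $(gq)_{gv}=gq_v$ and on $\R^E$ by permutations, and $f$ is equivariant. All modules are real and orthogonal, and $A^H$ denotes the subspace of $A$ fixed by a subgroup $H$. The framework $(G,p)$ is \emph{$S$-symmetric} if $p\in X^S$. Then $T$, $K$ and $C$ are $S$-modules, and we say that $(G,p)$ \emph{has modules} $(K,C)$. A flex is \emph{$H$-symmetric} if it lies in $X^H$.

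In the representation ring we have the symmetric Maxwell rule \cite{FG}
\begin{equation}\label{maxwell}
[K]-[C]=[X]-[\R^E]-[T].
\end{equation}
We call this class the \emph{count}. If $p$ is spanning, then $T\cong\tau\oplus\Lambda^2\tau$, where $\tau$ is the module $\R^d$. For $H\le S$ we put
\[
c(H)=\dim K^H-\dim C^H=\sum_{v\in V/H}\dim\tau^{H_v}-|E/H|-\dim T^H,
\]
where $H_v$ is the stabilizer of $v$ in $H$.

\begin{defin}\upshape
The framework is \emph{$H$-regular} if the rank of $df(q)|_{X^H}$, as a function of $q\in X^H$, has a local maximum at $p$.
\end{defin}

For $H=S$ this is the regularity hypothesis of \cite{S}, and it holds for symmetry-generic $p$ \cite[Theorem 4.7]{S}. It clearly holds if $C^H=0$. It also holds if $K^H=0$, because the dimension of the space of $H$-symmetric infinitesimal rigid motions is lower semicontinuous on $X^H$.

\subsection{Blocked pairs}

We write $\Sp(A)$ for the unit sphere of a module $A$. An \emph{$L$-map} is a continuous map that is equivariant for the group $L$.

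\begin{defin}\upshape
A pair $(A,B)$ of $L$-modules is \emph{blocked} if there is an equivariant polynomial map $h:A\to B$ that has $0$ as an isolated zero.
\end{defin}

If $(A,B)$ is blocked, then $h/\|h\|$ on a small sphere gives an $L$-map $\Sp(A)\to\Sp(B)$. If $B^L$ contains a vector $b\ne0$, then $h(x)=\|x\|^2b$ shows that $(A,B)$ is blocked.

The next two lemmas are classical obstructions to maps between spheres; see \cite{tD,AT}, and \cite{Cr} for recent refinements. We recall the short proofs. The map between two empty spheres has degree $1$.

\begin{lemma}\label{BU}
Let $L$ have prime order $\ell$, and let $\phi:\Sp(A)\to\Sp(B)$ be an $L$-map. Suppose that $\dim A^L=\dim B^L$ and that the degree $\delta$ of $\phi$ on the fixed spheres is prime to $\ell$. Then $\dim A\le\dim B$. If equality holds, then $\deg\phi$ is prime to $\ell$.
\end{lemma}

\emph{Proof.} Extend $\phi$ radially to the one-point compactifications, and use Borel cohomology over $\mathbb F_\ell$. The Thom classes satisfy $\phi^*u_B=\alpha u_A$ with $\alpha\in H^{\dim B-\dim A}(L;\mathbb F_\ell)$. Restriction to the fixed points gives $\alpha\,e(A/A^L)=\delta\,e(B/B^L)$ for the Euler classes. The right side is non-zero, so $\alpha\ne0$ and $\dim B\ge\dim A$. In the case of equality, $\alpha$ is $\deg\phi$ modulo $\ell$. $\square$

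\begin{lemma}\label{KT}
If there is an $L$-map $\Sp(A)\to\Sp(B)$, then for each $g\in L$ the number $\det(1-g|_B)$ is the product of $\det(1-g|_A)$ and an algebraic integer.
\end{lemma}

\emph{Proof.} The join of the map with itself is an $L$-map between the spheres of the complexifications. So the $K$-theory Euler class $\lambda_{-1}(B_{\mathbb C})$, an element of the complex representation ring, restricts to zero on $\Sp(A_{\mathbb C})$. By the Thom isomorphism \cite{Se}, the kernel of this restriction is the ideal generated by $\lambda_{-1}(A_{\mathbb C})$. Now evaluate characters at $g$. $\square$

\section{Detection of symmetry-breaking flexes}\label{sec:detect}

Throughout this section $(G,p)$ is an $S$-symmetric framework with modules $(K,C)$. It need not be spanning.

\begin{lemma}\label{LS}
Near $0\in K$ there are an equivariant analytic embedding $\iota:K\to p+T^\perp$ with $\iota(0)=p$ and an equivariant analytic map $r:K\to C$, such that $\iota$ maps $r^{-1}(0)$ onto a neighborhood of $p$ in $Z$. If the framework is $H$-regular, then $r$ vanishes on $K^H$ near $0$.
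\end{lemma}

\emph{Proof.} Write $T^\perp=K\oplus K'$ orthogonally, so that $R:K'\to\im R$ is an isomorphism. By the implicit function theorem, the condition $f(p+x+y)-f(p)\in C$ has a unique small solution $y=y(x)\in K'$ for each small $x\in K$. This solution is analytic, and it is equivariant by uniqueness. Put $\iota(x)=p+x+y(x)$ and $r=f\circ\iota-f(p)$.

Let $x\in K^H$ be small. Then $df(\iota(x))$ maps $(K')^H$ to a space that projects isomorphically onto $(\im R)^H$. It also maps $d\iota(x)K^H$ onto $dr(x)K^H\subseteq C$. So its rank on $X^H$ is at least
\[
\dim(\im R)^H+\dim dr(x)K^H .
\]
The first term is the rank at $p$. Hence $H$-regularity forces the second term to vanish, and $r=0$ on $K^H$. $\square$

\begin{theorem}\label{suff}
Let $H\le L\le S$, with $H$ normal in $L$. Each of the following conditions implies that $(G,p)$ has an $H$-symmetric flex:
\begin{itemize}
\item[(i)] there is no $L$-map $\Sp(K^H)\to\Sp(C^H)$;
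\item[(ii)] the pair of $L$-modules $(K^H,C^H)$ is not blocked;
\item[(iii)] $(G,p)$ is $H$-regular and $K^H\neq0$.
\end{itemize}
\end{theorem}

\emph{Proof.} Suppose that there is no $H$-symmetric flex. By the curve selection lemma \cite[Lemma 3.1]{Mi} and Section \ref{sec:slice}, the point $p$ is isolated in $Z\cap X^H$. So
\begin{equation}\label{isol}
0\text{ is an isolated zero of }r:K^H\to C^H .
\end{equation}
By Lemma \ref{LS} this excludes (iii). By \L ojasiewicz's inequality \cite{BM}, there are $\varepsilon>0$ and an integer $N$ with $\|r(x)\|\ge\varepsilon\|x\|^N$ for small $x\in K^H$. The Taylor polynomial of $r|_{K^H}$ of degree $N$ is therefore an $L$-equivariant map with an isolated zero at $0$. This excludes (ii), and hence (i). $\square$

\medskip
Part (iii) is Schulze's theorem, here without his spanning hypothesis. Parts (i) and (ii) give the following counting rules.

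\begin{theorem}\label{count}
Let $(G,p)$ be $S$-regular with $c(S)\ge0$; both conditions hold if there is no non-zero fully symmetric self-stress. Let $\ell$ be a prime, and let $S=H_0>H_1>\dots>H_k$ be subgroups, each normal of index $\ell$ in the preceding one. Each of the following conditions implies that $(G,p)$ has an $H_k$-symmetric flex:
\begin{itemize}
\item[(i)] the numbers $c(H_0),\dots,c(H_k)$ are not all zero, and the first non-zero one is positive;
\item[(ii)] $H_k$ is normal in $S$, the group $S/H_k$ is cyclic, and
\[
\sum_{j=1}^k\ell^{-j}\big(c(H_j)-c(H_{j-1})\big)>0 .
\]
\end{itemize}
\end{theorem}

\emph{Proof.} If $K^S\ne0$, apply Theorem \ref{suff}(iii). Otherwise $c(S)\ge0$ gives $K^S=C^S=0$. Suppose that there is no $H_k$-symmetric flex. By (\ref{isol}), the map $r/\|r\|$ on a small sphere gives maps $\phi_j:\Sp(K^{H_j})\to\Sp(C^{H_j})$ for $0\le j\le k$. For $j\ge1$, the map $\phi_j$ is equivariant for $H_{j-1}/H_j$ and restricts to $\phi_{j-1}$ on the fixed spheres.

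(i) The map $\phi_0$ has degree $1$. If $c(H_{j-1})=0$ and $\deg\phi_{j-1}$ is prime to $\ell$, then Lemma \ref{BU} gives $c(H_j)\le0$. In the case of equality it also shows that $\deg\phi_j$ is prime to $\ell$. So the first non-zero count is negative, a contradiction.

(ii) Let $g$ generate $S/H_k$. On $K^{H_k}$ it has $\dim K^{H_j}-\dim K^{H_{j-1}}$ eigenvalues of order $\ell^j$, and likewise on $C^{H_k}$. If $\zeta$ has order $\ell^j$, then $1-\zeta$ has $\ell$-adic valuation $\ell^{1-j}/(\ell-1)$. So the inequality says that
\[
\det(1-g|_{C^{H_k}})\,/\det(1-g|_{K^{H_k}})
\]
has negative valuation. This contradicts Lemma \ref{KT}. $\square$

\medskip
The case $k=0$ of (i) is the fully symmetric count of \cite{S}. For $k=1$ and $\ell=2$, let $\sigma$ be the one-dimensional module with kernel $H_1$, and assume $C^S=0$. It then suffices to have more flexes than self-stresses of type $\sigma$, whereas the test in \cite{GF} allows no self-stress of that type.

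\begin{remark}\upshape
Theorems 4.4 and 4.5 of \cite{S} concern flexes inside an affine space $p+X_t$, where $X_t$ is a non-trivial isotypic component of $X$. If $G$ is connected, there are no such flexes. Indeed, $Q(q)=\sum_{uv\in E}\|q_u-q_v\|^2$ is an invariant quadratic form, so $Q(p+x)=Q(p)+Q(x)$ for $x\in X_t$. If $f(p+x)=f(p)$, then $Q(x)=0$ and $x$ is a translation. This is why we work on the curved manifold $\iota(K)$.
\end{remark}

\section{Construction of rigid symmetric frameworks}

From now on $d\ge2$.

\subsection{A programmable bar}

Let $p\in X$ be spanning. To \emph{attach} a joint is to add it, together with bars to $d$ existing joints, so that the $d+1$ points are affinely independent. A \emph{chain} is a finite sequence of attachments, starting from the joints of $p$. The equations of the new bars have an invertible, block triangular derivative with respect to the new joints. So for $q$ near $p$ they determine a unique position $\xi_w(q)$ near the initial one for each new joint $w$, and $\xi_w$ is analytic.

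\begin{lemma}\label{bar}
Let $F$ be an isometry-invariant polynomial on $X$ with $F(p)=0$. Then there is a chain with two non-adjacent new joints $a,b$ such that $\|\xi_a(q)-\xi_b(q)\|=1+F(q)$ for all $q$ near $p$.
\end{lemma}

\emph{Proof.} \emph{Step 1: a moving frame.} Choose affinely independent joints $v_1,\dots,v_d$. For $i=0,\dots,d$, attach $b_i$ to $b_0,\dots,b_{i-1},v_1,\dots,v_{d-i}$. The $b_i$ form a simplex of bars. So $\xi_{b_i}(q)=\gamma(q)\xi_{b_i}(p)$ for an isometry $\gamma(q)$ near the identity.

Call a germ $\eta:(X,p)\to\R^d$ \emph{constructible} if the chain can be continued so that some joint has position $\gamma(q)\eta(q)$. Finitely many constructible germs can be realized in one chain. The germs $\gamma(q)^{-1}q_v$ are constructible. So is every constant, since each point can be attached to some facet of the simplex.

\emph{Step 2: inversions.} Let $o$ and $w$ be constructible with $o(p)\ne w(p)$, and let $\kappa$ be a real number other than $0$ and $\|w(p)-o(p)\|^2$. We claim that
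\[
I_\kappa(o,w)=o+\kappa\,\frac{w-o}{\|w-o\|^2}
\]
is constructible. This point is the mirror image of $w$ in the hyperplane
\[
\Pi=\{x:\|x-o\|^2-\|x-w\|^2=\kappa\},
\]
and $w\notin\Pi$. At $q=p$, choose $d$ affinely independent points of $\Pi$ off the line through $o$ and $w$. Attach each of them to $o$, to $w$, and to $d-2$ suitable constant joints. These $d$ joints remain in $\Pi$ as $q$ varies. Attach to them a joint at $I_\kappa(o,w)$. The mirror image of $w$ has the same constant distances from them as $w$ has. So by uniqueness the last joint remains at $I_\kappa(o,w)$.

\emph{Step 3: linear operations.} For $\lambda\ne0$ and all but finitely many $\kappa$, Step 2 constructs
\[
I_{\lambda\kappa}\big(o,I_\kappa(o,w)\big)=o+\lambda(w-o).
\]
Any translation is the composite of dilations by $2$ and $1/2$ about constant centers, the first of which can be chosen freely. So translates of constructible germs are constructible. By translating $w$ first, we may drop the condition $o(p)\ne w(p)$ in the last formula. Thus the constructible germs form a vector space.

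This space contains $\eta/\|\eta\|^2=-I_{-1}(0,\eta)$ whenever it contains $\eta$ and $\eta(p)\ne0$. So it is closed under inversion in any fixed sphere whose center is not $\eta(p)$. The reflection $s$ in a hyperplane $\Pi'$ equals $j\circ j'\circ j$, where $j$ is an inversion with center outside $\Pi'\cup\{\eta(p),s\eta(p)\}$ and $j'$ is the inversion in the sphere $j(\Pi')$. So the space is closed under reflections. Products of reflections span all $d\times d$ matrices, so it is closed under all linear maps.

\emph{Step 4: products.} Let $\mathcal A$ be the vector space of scalar germs $t$ for which $te_1$ is constructible. It contains the constants and the coordinates of $\gamma(q)^{-1}q$. It contains $1/t$ whenever $t\in\mathcal A$ and $t(p)\ne0$. Apply the identity
\[
t^2+t=\Big(\frac1t-\frac1{t+1}\Big)^{-1}
\]
after adding a suitable constant to $t$. It shows that $\mathcal A$ is closed under squares, and hence is an algebra. So $F(q)=F(\gamma(q)^{-1}q)$ lies in $\mathcal A$.

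Choose $z$ such that $z+e_1$ is neither a joint of $p$ nor a vertex of the simplex. Construct $a$ at $z+(1+F)e_1$. Finally, attach $b$ at $z$ to a facet of the simplex. $\square$

\subsection{Realization of equivariant polynomial maps}

Formula (\ref{maxwell}) restricts the pairs that can occur for a given point group. Let $\R S$ denote the regular module.

\begin{defin}\upshape
A pair $(K,C)$, or its count $[K]-[C]$, is \emph{admissible} if there is an independent spanning $S$-symmetric framework whose count differs from $[K]-[C]$ by an integer multiple of $[\R S]$.
\end{defin}

We say that a bar \emph{lies on an axis} if some non-trivial rotation in $S$ fixes both of its end vertices.

\begin{lemma}\label{adm}
The modules of a spanning $S$-symmetric framework form an admissible pair in each of the following cases:
\begin{itemize}
\item[(i)] the bars with non-trivial stabilizer form an independent framework;
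\item[(ii)] $d=2$;
\item[(iii)] $d=3$, and the bars that lie on axes form no cycle.
\end{itemize}
\end{lemma}

\emph{Proof.} For (i), delete all bars with trivial stabilizer. This changes the count by a multiple of $[\R S]$.

In the plane no bar lies on an axis. In cases (ii) and (iii), keep all joints, and detach every bar that does not lie on an axis by giving it two new end joints in the old positions. This does not change $[\R^E]$. An orbit of new joints with stabilizer $H$ adds $\operatorname{Ind}_H^S\tau$ to the count. The group $H$ fixes a non-zero vector and contains no non-trivial rotation. So it is trivial or generated by a reflection $s$.

If $H$ is trivial or $d=2$, then $\tau|_H$ is free, and the added term is a multiple of $[\R S]$. Otherwise it is $[\R S]+[\R[S/H]]$. In that case add a free orbit of joints at the points $gz$, where $sz\ne z$, with bars from $gz$ to $gsz$. This adds $3[\R S]-[\R[S/H]]$.

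The resulting graph is a forest, so the framework is independent. $\square$

\begin{theorem}\label{univ}
Let $(K,C)$ be admissible, and let $h:K\to C$ be an equivariant polynomial map with $h(0)=0$ and $dh(0)=0$. Then there is a spanning $S$-symmetric framework $(G,p)$ with modules $(K,C)$, such that the configurations near $p$ with the same bar lengths correspond, up to congruence, to the zeros of $h$ near $0$. In particular, $(G,p)$ is rigid if and only if $0$ is an isolated zero of $h$.
\end{theorem}

\emph{Proof.} Let $(G_0,p_0)$ be as in the definition of admissibility, and mark its data with a subscript $0$. A free orbit of isolated joints adds $(\R S)^d$ to $K_0$. So we may assume that $K_0=K\oplus N$ for some module $N$. Then $N\oplus C\cong(\R S)^m$ for some $m\ge0$. Since $C_0=0$, the set $Z_0$ is a manifold near $p_0$, with tangent space $K_0$.

Let $D(q)$ list the squared distances between all pairs of joints of $G_0$. Since $p_0$ is spanning, $dD(p_0)$ is injective on $K_0$. Choose an equivariant linear left inverse $\pi$ of this injection, and put
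\[
y(q)=\pi\big(D(q)-D(p_0)\big)=\big(y_K(q),y_N(q)\big)\in K\oplus N .
\]
The map $y$ is polynomial, $S$-equivariant and isometry-invariant. Its derivative at $p_0$ is the identity on $K_0$, so $y:Z_0\to K_0$ is a diffeomorphism near $p_0$. Define
\[
P=(y_N,\,h\circ y_K):X_0\to N\oplus C\cong(\R S)^m .
\]
Its components $P_{g,j}$, for $g\in S$ and $1\le j\le m$, satisfy $P_{g,j}(q)=P_{1,j}(g^{-1}q)$.

For each $j$, take the chain of Lemma \ref{bar} for $F=P_{1,j}$ and close it with the bar $ab$. For each $g\in S$, add to $(G_0,p_0)$ a separate copy of this closed chain, moved by $g$. The result $(G,p)$ is $S$-symmetric, and all new joints and bars lie in free orbits.

Near $p$, the bars of the chains determine the new joints from the positions $q$ of the old ones. This holds for finite and for infinitesimal motions. The closing bar of the copy $(g,j)$ then imposes the equation $P_{g,j}(q)=0$. So, up to congruence, the configurations in question correspond to the points of $Z_0\cap P^{-1}(0)$. The map $y$ takes this set onto $h^{-1}(0)\times\{0\}$.

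In the same way, the flex module of $(G,p)$ is isomorphic to the kernel of $dP(p_0)$ on $K_0$. This kernel is $K$, because $dh(0)=0$. An orbit of attachments does not change the count, and an orbit of closing bars subtracts $[\R S]$. So the count of $(G,p)$ is $[K_0]-m[\R S]=[K]-[C]$. Its stress module is therefore $C$. $\square$

\subsection{From continuous maps to polynomial maps}

Call $S$ \emph{axial} if it is isomorphic to a cyclic or dihedral group, or to the direct product of such a group with a group of order $2$. All point groups in the plane are axial, as are all point groups in 3-space except the seven polyhedral ones.

A map between spheres can be approximated by a polynomial map. But a homogeneous polynomial is even or odd, so the approximation need not extend over the ball without new zeros. We overcome this by using weights.

\begin{theorem}\label{poly}
If $S$ is axial and there is an $S$-map $\phi:\Sp(K)\to\Sp(C)$, then $(K,C)$ is blocked.
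\end{theorem}

\emph{Proof.} We may assume that $C^S=0$, and hence that $K^S=0$. Extend $\phi$ radially to a map $K\setminus0\to C\setminus0$. Split $C$ into irreducible modules $C_j$, and write $\phi_j$ for the components.

\emph{Step 1: parities.} We split $K=K_1\oplus\dots\oplus K_t$ recursively. Let $K_{\ge i}\ne0$ be the orthogonal complement of the summands chosen so far, and let $\bar S$ be the image of $S$ in $O(K_{\ge i})$. There are two cases.
\begin{itemize}
\item[(a)] $\bar S$ has a central involution $g$. Let $K_i$ be its $(-1)$-eigenspace.
\item[(b)] $\bar S$ has none. Then it is cyclic of order $n$ or dihedral of order $2n$, with $n\ge3$ odd. Let $K_i\cong\mathbb C$ be a two-dimensional irreducible summand. The map $z\mapsto z^{n+1}$ of $K_i$ is equivariant and even.
\end{itemize}
Precompose $\phi$ with these power maps on all summands of kind (b). Then the following holds for all $i$ and $j$:
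\begin{quote}
On $K_{\ge i}$, the component $\phi_j$ is even or odd in the variable of $K_i$. In the odd case, every equivariant map from an invariant subset of $K_{>i}$ to $C_j$ is zero.
\end{quote}
In case (b) all components are even. In case (a), suppose first that the action of $S$ on $C_j$ does not factor through $\bar S$. Then $\phi_j$ vanishes on $K_{\ge i}$, and we count it as even. Otherwise $g$ acts on $C_j$ as $\pm1$ and on $K_{>i}$ trivially, which gives the claim.

\emph{Step 2: induction.} Call an equivariant polynomial map on $K_{\ge i}$ \emph{graded} if the summands can be given positive integer weights for which each $C_j$-component is weighted homogeneous. The degree may depend on $j$. We show by downward induction on $i$ that the restriction of $\phi$ to $K_{\ge i}\setminus0$ is equivariantly homotopic, within $C\setminus0$, to a graded map. The case $i=1$ proves the theorem.

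Write $A=K_i$ and $B=K_{>i}$, with variables $w$ and $y$. Let $k$ be the graded map on $B$, with components of degrees $b_j$. After doubling, all weights and all $b_j$ are even. Choose an invariant weighted homogeneous polynomial $\nu$ of even degree $e>0$ that is positive on $B\setminus0$, for instance a sum of powers of the $\|y_l\|^2$. If $B=0$, take $k=0$ and $\nu=0$.

Call a map on $A\oplus B$ \emph{adapted} if it is equivariant and its components have the parities in $w$ given by Step 1. The map $\phi$ is equivariantly homotopic to an adapted map $\Phi:(A\oplus B)\setminus0\to C\setminus0$ with
\[
\Phi(w,y)=k(y)\quad\text{whenever }\nu(y)\ge\|w\|^e .
\]
To obtain $\Phi$, shrink the first argument of $\phi$ to $0$ as $\nu(y)/\|w\|^e$ increases from $1/4$ to $1/2$. Then run the homotopy from $\phi|_B$ to $k$ as this ratio increases to $1$. The odd components of that homotopy vanish by Step 1, so $\Phi$ is adapted.

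Let $Y=Y_1\cup Y_2$, where
\[
Y_1=\{\|w\|=1,\ \nu\le3\},\qquad Y_2=\{\|w\|\le1,\ \nu=3\}.
\]
By Weierstrass approximation and averaging, there is an adapted polynomial map $P$ with $\langle P,\Phi\rangle>0$ on $Y_1$. Give $A$ the weight $1$, and let $M$ be a large integer. Multiply each weighted homogeneous part of $P_j$ by a power of $\|w\|^2$, so as to raise its degree to $b_j+Me$ in the even case and to $b_j+Me+1$ in the odd case. This is possible because the weights of $B$ are even. The resulting map $P_M$ equals $P$ on $Y_1$, and it is bounded on $Y_2$ uniformly in $M$. The map
\[
h=P_M+(\nu/2)^Mk
\]
is graded, since $k_j=0$ in the odd case.

We claim that $\langle h,\Phi\rangle>0$ on $Y$ for large $M$. On $Y_1\cap\{\nu\le1\}$, the second term of $h$ tends to $0$ uniformly. On $Y_1\cap\{\nu\ge1\}$, it is a positive multiple of $\Phi=k$. On $Y_2$ we also have $\Phi=k$, and the second term $(3/2)^Mk$ dominates the first. This proves the claim.

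Every orbit of positive weighted scaling in $(A\oplus B)\setminus0$ meets $Y$ exactly once. So $h$ vanishes only at the origin, and $Y$ is an equivariant deformation retract of $(A\oplus B)\setminus0$. On $Y$, the straight line homotopy joins $h$ to $\Phi$ within $C\setminus0$. This completes the induction. $\square$

\subsection{The exact criterion}

\begin{theorem}\label{main}
Let $S$ be a finite subgroup of $O(d)$ with $d\ge2$. Let $(K,C)$ be admissible, for example the modules of any framework as in Lemma \ref{adm}.
\begin{itemize}
\item[(i)] All $S$-symmetric frameworks with modules $(K,C)$ are flexible if and only if $(K,C)$ is not blocked.
\item[(ii)] All $S$-regular frameworks with modules $(K,C)$ are flexible if and only if $K^S\ne0$ or $(K,C)$ is not blocked.
\item[(iii)] If $S$ is axial, then in (i) and (ii) the condition `not blocked' may be replaced by `there is no $S$-map $\Sp(K)\to\Sp(C)$'.
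\end{itemize}
\end{theorem}

\emph{Proof.} The conditions are sufficient by Theorem \ref{suff}. Conversely, let $h$ block $(K,C)$. Theorem \ref{univ}, applied to $\|x\|^2h(x)$, gives a rigid framework with these modules. If $K^S=0$, this framework is $S$-regular. Part (iii) follows from Theorem \ref{poly}. $\square$

\medskip
For the simplest groups it follows that Theorem \ref{count} extracts everything from the count.

\begin{cor}
Let $S$ have prime order or be an elementary abelian $2$-group, and fix an admissible count. All $S$-regular frameworks with this count are flexible if and only if either $c(S)>0$, or $c(S)=0$ and $c(H)>0$ for some subgroup $H$ of prime index.
\end{cor}

\emph{Proof.} Sufficiency is Theorem \ref{count}(i). Suppose that the condition fails, and write the count as $[K]-[C]$ with no common summand. Then $K^S=0$, so by Theorem \ref{main}(ii) it is enough to block $(K,C)$.

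If $c(S)<0$, then $C^S\ne0$ and we are done. So let $c(S)=0$. For an elementary abelian $2$-group, the non-trivial irreducible module with kernel $H$ has multiplicity $c(H)\le0$ in the count, so $K=0$. For odd prime order, $K$ and $C$ are sums of faithful modules $\mathbb C$, and $\dim K\le\dim C$. Map the summands of $K$ to distinct summands of $C$ by suitable powers $z\mapsto z^a$. $\square$

\section{Examples}

We write $\mathbf 1$ for the trivial module. For a cyclic group of even order, $\sigma$ denotes the non-trivial one-dimensional module.

\begin{examp}\upshape
This framework has a self-stress of the same type as its flexes. Let $S$ be generated by the half-turn about the $z$-axis in $\R^3$, and denote images under it by primes. Take the nine joints
\[
o=(0,0,0),\quad a=(0,3,2),\quad b=(4,-1,3),\quad u=(3,0,1),\quad v=(-6,0,4)
\]
and $a',b',u',v'$. The twenty bars are the edges of the tetrahedron $aba'b'$, the bars $ua$, $ub$, $va$, $vb'$, $uv$, $ou$, $ov$, and the images of these seven. Then $c(S)=13-11-2=0$ and $c(\{1\})=27-20-6=1$.

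Hold the tetrahedron fixed. The seven listed bars give
\[
\dot u=\alpha(1,1,0),\qquad \dot v=\alpha(1,-2,0),\qquad \dot o=(\alpha,\beta,0),
\]
with $\alpha$ and $\beta$ free. Their images determine $\dot u'$ and $\dot v'$ from $\dot o$, and impose no further condition. So $K\cong2\sigma$ and $C\cong\sigma$. By Theorem \ref{count}(i), the framework is flexible.

The earlier tests do not apply. There is no fully symmetric infinitesimal flex, and there is a self-stress of type $\sigma$. Nor is $p$ regular for the trivial group. Indeed, a small shift of $u$ in the $x$-direction gives $\dot u$ a vertical component, which forces $\alpha=0$ and raises the rank.
\end{examp}

\begin{examp}\upshape
Let $d\in\{2,3\}$, and let $S$ be generated by a rotation of order $n\ge4$ that acts freely on $V$ and $E$. Let $(G,p)$ be spanning and $S$-regular, and put $m=(d|V|-|E|)/n$. Then $c(H)=m[S:H]-(d-1)$ for $H\ne\{1\}$, and $c(\{1\})=mn-3(d-1)$.

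The fully symmetric count gives a flex when $m\ge d$. If $m=d-1$, then $c(S)=0$ and $c(H)>0$ for every $H$ of prime index. So by Theorem \ref{count}(i),
\[
|E|\le d|V|-(d-1)n\quad\Longrightarrow\quad(G,p)\text{ is flexible.}
\]
In 3-space, equality holds for triangulated tubes bounded by two $n$-gons. The bound is sharp. For $m<d-1$ we have $c(S)<0$, and Theorem \ref{univ}, started from free orbits of isolated joints, gives rigid $S$-regular frameworks with free action and this value of $m$.

In the plane we obtain Maxwell's rule for finite rigidity. Let any point group $S$ act freely on the joints and bars of a spanning $S$-regular framework with $|E|<2|V|-3$. Then the framework is flexible. Indeed, $m=(2|V|-|E|)/|S|$ is a positive integer. So either $c(S)>0$, or $m=1$ and $S$ is a rotation group of order at least $4$.
\end{examp}

\begin{examp}\upshape
Let $S$ be generated by a quarter-turn in $\R^3$, and let $\rho$ be its faithful two-dimensional module. For $a\ge2$ and $b\ge0$ the pair $(a\rho,b\sigma)$ is admissible: take $b+2$ isolated joints on the axis, and $a$ orbits of disjoint bars that are reversed by the half-turn.

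Stolz \cite{St} proved that an $S$-map $\Sp(a\rho)\to\Sp(b\sigma)$ exists if and only if $b\ge s(a)$, where
\[
s(a)=\begin{cases}a+1&\text{if }a\equiv0,2\pmod 8,\\ a+2&\text{if }a\equiv1,3,4,5,7\pmod 8,\\ a+3&\text{if }a\equiv6\pmod 8.\end{cases}
\]
By Theorem \ref{main}, all $S$-symmetric frameworks with modules $(a\rho,b\sigma)$ are flexible if and only if $b<s(a)$. So the exact threshold depends on $a$ modulo $8$.
\end{examp}

\begin{remark}\upshape
The condition on cycles in Lemma \ref{adm}(iii) cannot be dropped. For the same group, take four joints on the axis with five bars among them. Add a free orbit of joints, each joined to the same two joints on the axis. The modules are $(\sigma\oplus3\rho,\ \mathbf 1\oplus\mathbf 1)$, and this pair is blocked.

Yet every spanning framework with these modules is flexible. Evaluating (\ref{maxwell}) at the quarter-turn shows that this rotation fixes one more bar than it fixes joints. It cannot reverse a bar. So the fixed bars lie on the axis and contain two independent cycles, whose self-stresses span $C$. Let $H$ be generated by the half-turn. These two self-stresses persist at all nearby points of $X^H$, so the framework is $H$-regular. Since $K^H=\sigma$, Theorem \ref{suff}(iii) gives a flex.
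\end{remark}

\begin{remark}\upshape
For a blocked pair, even the graph and the group action do not determine whether a symmetry-generic framework is flexible. In the plane, place a $4$-cycle $v_1v_2v_3v_4$ on a mirror line, and join two mirror image joints to $v_1$ and $v_2$. If the order along the mirror is $v_1,v_2,v_3,v_4$, the triangle inequality makes the framework rigid. If it is $v_1,v_2,v_4,v_3$, the diagonal $v_1v_3$ can shrink. Both orders describe open subsets of $X^S$, and both give the modules $(2\sigma,\mathbf 1)$.
\end{remark}

\end{document}
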